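\documentclass{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\origin}{\mathbf{o}}
\newcommand{\xx}{\mathbf{x}_1}
\newcommand{\yy}{\mathbf{x}_2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Vlo}{\underline{V}}
\newcommand{\Vup}{\overline{V}}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Leb}{\operatorname{Leb}}
\numberwithin{equation}{section}

\begin{document}

\title{Perfect Simulation in the Poissonian City}
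\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take the lines of a Poisson line process as the roads of a large disk, and route traffic between all pairs of points along near-geodesics. The scaled flow on a road through the centre has a limit distribution, given by the volume of an unbounded random region of \(4\)-space. Kendall (``Return to the Poissonian city'', 2014) proposed an \(L^1\) approximation to this volume using two ``seminal curves'', and asked whether perfect simulation is possible. We show that it is. Our algorithm returns an exact draw, the number of lines it generates has a geometric tail, and its running time has finite moments of all orders. We also find that the seminal curve formula omits some relevant lines, so that its mean is \(2.378\ldots\) instead of \(2\). We replace it by a representation in terms of record lines. This yields almost sure upper and lower bounds for the flow, which attain \(L^1\) error \(\eps\) using on average \(2\log(1/\eps)+O(1)\) lines in each half-plane.
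\end{abstract}

\section{Introduction}\label{sec:introduction}
Can the traffic at a point of a random spatial network be sampled exactly, when it depends on infinitely many roads? Aldous and Kendall \cite{AK} used Poisson line processes to build networks that are short and yet provide short routes. Their routes, or ``near-geodesics'', follow the boundary of the cell which contains source and destination once all lines separating the two have been deleted. Kendall \cite{K11} studied the resulting traffic in a disk of radius \(n\), the ``Poissonian city'', conditioned to have a line through its centre. He showed that the flow at the centre, divided by \(n^3\), converges in distribution to a non-degenerate limit \(T\) of mean \(2\). Mean flows at other locations were later studied by Gameros Leal \cite{GL}.

The closest work to ours is \cite{K14}. There the contribution to \(T\) from a half-plane is expanded in a series built from two concave ``seminal curves''. The main result, \cite[Theorem 5.1]{K14}, states that truncation at stage \(N\) incurs an \(L^1\) error of at most
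\begin{equation}\label{eq:old}
\frac{20}{7}\,3^{-N}+\frac{20}{27}\,6^{-N}\,.
\end{equation}
Two problems are left open in \cite[Section 6]{K14}: to determine the computational effort needed for a given accuracy, and to decide whether there is a perfect simulation algorithm for \(T\).

In this paper we construct such an algorithm, with running time having finite moments of all orders (Theorem \ref{thm:perfect}). First we have to correct the representation. A line can divert traffic from the centre without belonging to either seminal curve, and in consequence the \(L^1\) error of the approximation in \cite{K14} tends to \(0.378\ldots\) rather than to zero. Once the missing lines are allowed for, \eqref{eq:old} can be improved to \(\frac{4\pi}{21}6^{-N}\) (Theorem \ref{thm:seminal}). For computation it is better to use a larger family of ``record lines''. These give almost sure bounds on the flow, whose error is of optimal order in the level of truncation, and which reach \(L^1\) accuracy \(\eps\) in \(O(\log^3(1/\eps))\) operations on average (Theorem \ref{thm:enclosure}).

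Bounds of this type are known as \(\eps\)-strong simulation \cite{PJR}, and refining them until a discrete decision can be made is the principle of the series method \cite{Devroye}. We reduce the sampling of \(T\) to such a decision by means of Wilson's layered multishift coupling \cite{Wilson}, which is mentioned as a precedent in \cite{K14}. Two features of the city make this possible. The effect of all lines not yet generated is bounded by a perpetuity whose value can be drawn in advance. Moreover, the \emph{change} in flow caused by moving a single line can be computed exactly from finitely many lines.

Section \ref{sec:city} sets up notation, and Section \ref{sec:seminal} examines the seminal curve series. Section \ref{sec:records} introduces record lines and their dynamics, which Section \ref{sec:enclosure} uses to enclose the flow. Section \ref{sec:perfect} gives the algorithm and its analysis, and Section \ref{sec:conclusion} lists some remaining questions.

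\section{Traffic and blocking lines}\label{sec:city}
We begin with the description of \(T\) from \cite[Section 3]{K11} and \cite[Section 2]{K14}. The limiting network is the Poisson process of lines \(\ell(x)=b+\sigma x\) with intensity measure
\[
\d\nu\quad=\quad\tfrac14\d\ell(-1)\d\ell(1)\quad=\quad\half\d b\d\sigma\,,
\]
together with the \(x\)-axis. Put \(Q_-=(-1,0)\times(0,\infty)\) and \(Q_+=(0,1)\times(0,\infty)\). Then \(T\) is the sum of two independent copies of a variable \(F\), one for each half-plane. Here \(2F\) is the \(4\)-volume of the set of \((\xx,\yy)\in Q_-\times Q_+\) such that no single line separates both points from the origin \(\origin\).

Only lines with \(b>0\) can separate in this way. Let \(\Pi\) be the process of these lines, and let \(\Pi^+\), \(\Pi^-\) be the independent subprocesses with positive and negative slope. Throughout we write
\[
\xx=(-s,u)\,,\qquad\yy=(t,v)\,,\qquad p=u/s\,,\qquad q=v/t\,,
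\]
so that \(\d\xx\d\yy=st\d p\d q\d s\d t\).

\begin{defn}
A line \(\ell\) with \(b>0\) \emph{blocks} the pair \((\xx,\yy)\in Q_-\times Q_+\) if \(\ell(-s)<u\) and \(\ell(t)<v\). For a set \(\Lambda\) of such lines, \(\D(\Lambda)\) is the set of pairs blocked by no line of \(\Lambda\).
\end{defn}

The quantity to be simulated is thus
\[
V\quad=\quad2F\quad=\quad\Leb_4(\D(\Pi))\,.
\]
The lines blocking a given pair form the triangle \(0<b<\min\{s(p+\sigma),t(q-\sigma)\}\) in the \((\sigma,b)\)-plane. Hence
\begin{equation}\label{eq:void}
\Prob{(\xx,\yy)\in\D(\Pi)}\quad=\quad\exp\left(-\frac{(p+q)^2}{4}\,\frac{st}{s+t}\right)\,.
\end{equation}
Integration gives \(\Expect{V}=\int_0^1\int_0^12(s+t)\d s\d t=2\), in agreement with \cite{K11}.

\section{Seminal curves and the lines they miss}\label{sec:seminal}
This section explains why a new representation is needed; later sections do not depend on it. The seminal curves \(\Gamma_+\) on \((0,1]\) and \(\Gamma_-\) on \([-1,0)\) are the lower envelopes of \(\Pi^+\) and \(\Pi^-\). They satisfy \(\Prob{\Gamma_\pm(\pm t)>y}=e^{-y^2/(4t)}\). Let \(\ell_0,\ell_1,\ldots\) be the lines forming \(\Gamma_+\), from right to left. Let \(\Delta_n^+\) be the triangle bounded by \(\ell_n\), \(\ell_{n+1}\) and \(x=1\), and let \(C_n^+\) be the part of \(Q_-\) below both \(\ell_n\) and \(\Gamma_-\). Define \(\Delta_n^-\), \(C_n^-\) symmetrically. The approximation of \cite{K14} is
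\[
\widetilde V_N\quad=\quad\int_{-1}^0\Gamma_-(x)\d x\int_0^1\Gamma_+(x)\d x+\sum_\pm\sum_{n=0}^N\Leb_2(C_n^\pm)\Leb_2(\Delta_n^\pm)\,.
\]
This is the volume of the corresponding union \(\widetilde\D_N\) of product sets. We allow \(N=\infty\).

Up to a null set, \(\D(\Pi)\subseteq\widetilde\D_\infty\). Indeed, if \(u\geq v\) then any line of \(\Pi^+\) below \(\yy\) blocks the pair, and symmetrically if \(v\geq u\). So at most one point of an unblocked pair lies above its seminal curve. If that point lies in \(\Delta_n^\pm\), then the other must lie in \(C_n^\pm\).

Theorem 3.1 of \cite{K14} asserts that \(V=\widetilde V_\infty\), but the reverse inclusion fails. For example, let \(\ell_n(x)=2+x\) and \(\ell_{n+1}(x)=1+11x\). The line \(1.7+5x\) passes above their intersection, so it does not contribute to \(\Gamma_+\). Yet it blocks the pair \(\xx=(-0.5,0.5)\), \(\yy=(0.9,7)\), which lies in \(C_n^+\times\Delta_n^+\) whenever \(\Gamma_-(-0.5)>0.5\). We now compute the size of this effect.

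\begin{thm}\label{thm:seminal}
We have
\begin{align}
\Expect{\widetilde V_\infty}\quad&=\quad\frac{2+5\pi+8\log2}{9}-\frac{\pi^2}{48}\quad=\quad2.378\ldots\,,\label{eq:bias}\\
\Expect{\widetilde V_\infty-\widetilde V_N}\quad&\leq\quad\frac{4\pi}{21}\,6^{-N}\qquad\text{for }N\geq1\,.\label{eq:six}
\end{align}
Consequently the \(L^1\) distance from \(\widetilde V_N\) to \(V\) tends to \(0.378\ldots\), and exceeds \eqref{eq:old} for every \(N\geq2\). The corrected approximation \(\Leb_4(\widetilde\D_N\cap\D(\Pi))\) has \(L^1\) error at most \(\frac{4\pi}{21}6^{-N}\) for \(N\geq1\).
\end{thm}

\begin{proof}
Consider a line \(b+\sigma x\) of \(\Pi^+\), and a second line of slope \(\sigma+\eta\) which meets it at \(x=t\in(0,1)\), where \(0<\eta<b/t\). The intensity of the second line is \(\half\eta\d\eta\d t\). The two lines are \(\ell_n,\ell_{n+1}\) for some \(n\) exactly when no line of \(\Pi^+\) passes below their intersection, and then \(\Leb_2(\Delta_n^+)=\half\eta(1-t)^2\). Apply the Mecke formula \cite[Theorem 4.4]{LP} and integrate out \(\eta\). The triples \((b,\sigma,t)\), weighted by \(\Leb_2(\Delta_n^+)\), then have intensity
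\begin{equation}\label{eq:mu}
\d\mu\quad=\quad\frac{b^3(1-t)^2}{24\,t^3}\exp\left(-\frac{(b+\sigma t)^2}{4t}\right)\d b\d\sigma\d t\,.
\end{equation}

Let \(S=\sum_n\Leb_2(C_n^+)\Leb_2(\Delta_n^+)\). By independence of \(\Gamma_-\), its mean is the integral of \(e^{-u^2/(4s)}\d u\d s\d\mu\) over \(0<u<b-\sigma s\), \(0<s<1\). Replace \(\sigma\) by \(H=b+\sigma t\). The constraints become \(u<H\) and \(b_0<b<H\), where \(b_0=(ut+Hs)/(s+t)\). So
\[
\Expect{S}\quad=\quad\int_0^1\!\!\int_0^1\frac{(1-t)^2}{96\,t^4}\iint_{0<u<H}(H^4-b_0^4)\exp\left(-\frac{H^2}{4t}-\frac{u^2}{4s}\right)\d u\d H\d s\d t\,.
\]
Put \(H=2\sqrt t\,\rho\cos\psi\), \(u=2\sqrt s\,\rho\sin\psi\) and \(\tan\alpha=\sqrt{t/s}\). Then \(0<\psi<\alpha\) and \(b_0=2\sqrt t\,\rho\cos\alpha\cos(\alpha-\psi)\). The inner double integral is therefore \(64t^2\sqrt{st}\,(1-\cos^4\alpha)G(\alpha)\), where
\[
G(\alpha)\quad=\quad\int_0^\alpha\cos^4\psi\d\psi\quad=\quad\tfrac38\alpha+\tfrac14\sin2\alpha+\tfrac1{32}\sin4\alpha\,.
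\]
Substitute \(s=t\cot^2\alpha\) and integrate over \(0<t<\min\{1,\tan^2\alpha\}\), to obtain
\[
\Expect{S}=\frac49\int_0^{\pi/2}w(\alpha)G(\alpha)\d\alpha\,,\qquad
w(\alpha)=\cot^2\alpha\,(1+\cos^2\alpha)\left(1-(1-\tan^2\alpha)_+^3\right)\,.
\]
Now \(w=\frac{11}2+g_1'\) on \((0,\frac\pi4)\) and \(w=-\frac52+g_2'\) on \((\frac\pi4,\frac\pi2)\), where
\[
g_1=\tfrac13\tan^3\alpha-3\tan\alpha+\tfrac72\sin\alpha\cos\alpha\,,\qquad g_2=-2\cot\alpha-\half\sin\alpha\cos\alpha\,.
\]
The two constants contribute \(\frac12-\frac{3\pi^2}{128}\) to \(\int wG\). Integrate the rest by parts. The boundary terms give \(\frac43G(\frac\pi4)=\frac\pi8+\frac13\), while
\[
-\int_0^{\pi/4}g_1\cos^4\alpha\d\alpha=\frac1{32}\,,\qquad-\int_{\pi/4}^{\pi/2}g_2\cos^4\alpha\d\alpha=\log2-\frac{59}{96}\,.
\]
Hence \(\int wG=\frac14+\frac\pi8+\log2-\frac{3\pi^2}{128}\). Since \(\Expect{\Gamma_+(t)}=\sqrt{\pi t}\), we have \(\mathbb{E}[\widetilde V_\infty]=\frac{4\pi}9+2\Expect{S}\), which gives \eqref{eq:bias}.

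For \eqref{eq:six}, follow \(\Gamma_+\) to the right of the vertex at \(x=t\). Lines of slope \(\sigma'\in(0,\sigma)\) cross the current line with intensity \(\half(\sigma-\sigma')\d\sigma'\d x\). They pass above the vertex, so they are unaffected by the conditioning. The next vertex therefore arrives at rate \(\sigma^2/4\), and there the slope is multiplied by a Beta\((1,2)\) variable. The same argument applies at each later vertex. The index \(n\) is the number of further vertices before \(x=1\), so \(n>N\) requires
\[
\frac{\sigma^2}{4}\quad\geq\quad\Sigma_N\quad=\quad\sum_{k=0}^N\frac{E_k}{(B_1\cdots B_k)^2}\,,
\]
for independent standard Exponential variables \(E_k\) and Beta\((1,2)\) variables \(B_k\).

Use \(\Leb_2(C_n^+)\leq b^2/(2\sigma)\), drop the factor \((1-t)^2\) in \eqref{eq:mu}, and let \(t=rb/\sigma\) range over \((0,\infty)\). Integration over \(b\) and \(t\) gives
\[
\int_0^\infty\!\!\int_0^\infty\frac{\sigma b^3}{48r^3}\exp\left(-\frac{b\sigma(1+r)^2}{4r}\right)\d b\d r
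\quad=\quad\frac{32}{\sigma^3}\int_0^\infty\frac{r\d r}{(1+r)^8}\quad=\quad\frac{16}{21\sigma^3}\,.
\]
Integrating over \(\sigma\geq2\sqrt{\Sigma_N}\) and adding the two sides, we bound the left side of \eqref{eq:six} by \(\frac4{21}\Expect{1/\Sigma_N}\). The arithmetic--geometric mean inequality for the last two terms of \(\Sigma_N\) gives
\[
\Expect{1/\Sigma_N}\quad\leq\quad\Expect{\frac{(B_1\cdots B_{N-1})^2B_N}{2\sqrt{E_{N-1}E_N}}}\quad=\quad6^{-(N-1)}\times\frac13\times\frac\pi2\,.
\]
This proves \eqref{eq:six}. The remaining assertions follow from \(\Expect{V}=2\) and \(\D(\Pi)\subseteq\widetilde\D_\infty\).
\end{proof}

\section{Record line dynamics}\label{sec:records}
Give each line the \emph{height} \(h=b+|\sigma|\), the \emph{mark} \(\beta=b/h\) and the \emph{time} \(\tau=h^2/4\). A line of \(\Pi^\pm\) then has equation \(\ell(x)=h(\beta\pm(1-\beta)x)\). In the coordinates \((\tau,\beta)\), each of \(\Pi^\pm\) is a unit-intensity Poisson process on \((0,\infty)\times(0,1)\). Write \(\Pi_R\) for the lines of \(\Pi\) of height at most \(R\).

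\begin{defn}
A line of \(\Pi^\pm\) is a \emph{record line} if its mark is less than the mark of every line of \(\Pi^\pm\) of smaller height.
\end{defn}

\begin{lem}\label{lem:records}
The sets \(\D(\Pi)\) and \(\D(\Pi_R)\) are unchanged if all lines other than record lines are deleted. For \(R\geq2\), the number \(L_R\) of record lines in \(\Pi_R\) satisfies
\begin{equation}\label{eq:count}
\Expect{L_R}\leq2+2\log(R^2/4)\,,\qquad\Expect{2^{L_R}}=(1+R^2/4)^2\,.
\end{equation}
\end{lem}

\begin{proof}
For each \(\ell'\in\Pi^\pm\) there is a record line \(\ell\in\Pi^\pm\) whose height and mark are no greater. Then \(\max\{\ell,0\}\leq\max\{\ell',0\}\) on \([-1,1]\), so \(\ell\) blocks every pair that \(\ell'\) blocks.

Records of each sign occur at time \(\tau\) with intensity \(\int_0^1e^{-\tau\beta}\d\beta\leq\min\{1,1/\tau\}\), which gives the first bound. Among \(k\) independent marks, the record indicators are independent with means \(1,\frac12,\ldots,\frac1k\). The generating function of their sum, evaluated at \(2\), is \(\prod_{i\leq k}(1+1/i)=k+1\). Average over the Poisson variable \(k\) for each sign.
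\end{proof}

We use the usual real-number model of computation. Each Uniform\((0,1)\) draw, arithmetic operation, comparison, integer part, square root and logarithm counts as one operation.

\begin{lem}\label{lem:polygons}
Let \(\Lambda\) consist of \(n\) lines, and let \(\Omega_\pm\subset Q_\pm\) be triangles or rectangles. Then
\begin{equation}\label{eq:polygons}
\Leb_4\big(\D(\Lambda)\cap(\Omega_-\times\Omega_+)\big)\quad=\quad\sum_P\Leb_2(P)\Leb_2(P^*)\,.
\end{equation}
Here \(P\) runs over the cells into which \(\Lambda\) cuts \(\Omega_-\), and \(P^*\) is the part of \(\Omega_+\) lying below all those lines of \(\Lambda\) which pass below \(P\). All these convex polygons and their areas can be found in \(O((n+1)^3)\) operations.
\end{lem}

\begin{proof}
The formula restates the definition of \(\D(\Lambda)\). The cells have \(O((n+1)^2)\) edges in total, and can be found by inserting the lines one at a time and splitting the existing cells. Once the lines are sorted by slope, each \(P^*\) takes \(O(n+1)\) operations.
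\end{proof}

Fix one sign, and list its records as \((\tau_n,\beta_n)\) for \(n\geq1\), with \(\tau_0=0\) and \(\beta_0=1\). The Poisson property gives
\begin{equation}\label{eq:plain}
\tau_{n+1}=\tau_n+E_{n+1}/\beta_n\,,\qquad\beta_{n+1}=U_{n+1}\beta_n\,,
\end{equation}
for independent standard Exponential variables \(E_n\) and Uniform\((0,1)\) variables \(U_n\). Put \(\beta(\tau)=\beta_n\) for \(\tau_n\leq\tau<\tau_{n+1}\), and define
\[
M(\tau)=\int_\tau^\infty\beta(z)^2\d z\,,\qquad M_n=M(\tau_n)=\sum_{k\geq n}\beta_kE_{k+1}\,.
\]
Since \(\Prob{\beta(\tau)>x}\leq e^{-\tau x}\), we have \(\Expect{\beta(\tau)^2}\leq2/\tau^2\), and so
\begin{equation}\label{eq:meanM}
\Expect{M(\tau)}\quad\leq\quad2/\tau\,.
\end{equation}

We shall use \(M\) to control the unbounded part of \(\D(\Pi)\). Although \(M_n\) depends on all future records, it can be generated along with the first \(n\). The perpetuity behind this is known in the theory of records \cite{GG}, and we reverse it using standard beta--gamma algebra \cite{Dufresne}. Reversing a dominating process is also the basis of the perpetuity samplers in \cite{BS,FH}.

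\begin{thm}\label{thm:dynamics}
The variable \(M_0\) has the Gamma\((2)\) distribution, and
\begin{equation}\label{eq:dynamics}
M_{n+1}=U'_{n+1}M_n\,,\qquad
\tau_{n+1}=\tau_n+\frac{M_n-M_{n+1}}{\beta_n^2}\,,\qquad
\frac1{\beta_{n+1}}=\frac1{\beta_n}+\frac{E'_{n+1}}{M_{n+1}}\,,
\end{equation}
where the \(U'_n\) are Uniform\((0,1)\), the \(E'_n\) are standard Exponential, and these variables together with \(M_0\) are independent.
\end{thm}

\begin{proof}
Recall that \(Z\) and \(U\) are independent Gamma\((2)\) and Uniform\((0,1)\) variables if and only if \(UZ\) and \((1-U)Z\) are independent standard Exponential variables.

The ratio \(Z_n=M_n/\beta_n\) has mean \(2\), is a function of \(((E_k,U_k):k>n)\), and satisfies \(Z_n=E_{n+1}+U_{n+1}Z_{n+1}\). This recursion preserves the Gamma\((2)\) distribution. Replace \(Z_m\) by an independent Gamma\((2)\) variable and let \(m\to\infty\). Since \(U_{n+1}\cdots U_m\to0\), it follows that \(Z_n\) is Gamma\((2)\).

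Define \(E'_{n+1}=(1-U_{n+1})Z_{n+1}\) and \(U'_{n+1}=U_{n+1}Z_{n+1}/Z_n\). The variables \(E_{n+1}\), \(U_{n+1}Z_{n+1}\), \(E'_{n+1}\) are independent standard Exponentials. So the map
\[
(E_{n+1},U_{n+1},Z_{n+1})\quad\mapsto\quad(E'_{n+1},U'_{n+1},Z_n)
\]
preserves the product of the Exponential, Uniform and Gamma\((2)\) distributions. Apply it for \(n=m-1,\ldots,0\) to the independent family \(E_1,U_1,\ldots,E_m,U_m,Z_m\). This shows that \(M_0=Z_0,E'_1,U'_1,\ldots,E'_m,U'_m\) are independent with the stated distributions. The identities \eqref{eq:dynamics} follow by substitution in \eqref{eq:plain}.
\end{proof}

From now on the records of each sign are generated by \eqref{eq:dynamics}. Running the recursion until it first passes time \(\tau\) yields all records up to that time. It also yields the exact value \(M(\tau)=M_n-\beta_n^2(\tau-\tau_n)\), where \(\tau_n\leq\tau<\tau_{n+1}\).

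\section{Enclosing the flow at the centre}\label{sec:enclosure}
Consider the product of triangles \(\W_R=\{u<Rs,\ v<Rt\}\) and the larger product of rectangles \(\mathcal{B}_R=\{u<R,\ v<R\}\). A line of \(\Pi^\pm\) satisfies \(\ell(\pm x)\geq hx\) for \(0<x<1\). Therefore
\begin{equation}\label{eq:wedge}
\text{no line of height at least \(R\) blocks a pair in \(\W_R\).}
\end{equation}
Writing \(\beta^\pm(\cdot)\) and \(M^\pm(\cdot)\) for the processes belonging to \(\Pi^\pm\), define
\begin{align*}
\Vlo_R\quad&=\quad\Leb_4(\D(\Pi_R)\cap\W_R)\,,\\
\Vup_R\quad&=\quad\Leb_4(\D(\Pi_R)\cap\mathcal{B}_R)+\tfrac94\left(M^+(R^2/4)+M^-(R^2/4)\right)\,.
\end{align*}
By Section \ref{sec:records}, both can be computed exactly in \(O((L_R+1)^3)\) operations.

\begin{thm}\label{thm:enclosure}
Let \(R\geq2\).
\begin{enumerate}
\item[(a)] Almost surely \(\Vlo_R\leq V\leq\Vup_R\), and \(\Expect{\Vup_R-\Vlo_R}\leq196R^{-2}\).
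\item[(b)] \(R^2\,\Expect{V-\Vlo_R}\) is at most \(56/3\), and tends to \(14/3\) as \(R\to\infty\).
\item[(c)] There is an absolute constant \(c>0\) such that \(\Expect{|V-X|}\geq cR^{-2}\) for every measurable function \(X\) of \(\Pi_R\).
\end{enumerate}
In particular, as \(\eps\to0\), an \(L^1\) error of at most \(\eps\) is attained using on average at most \(2\log(1/\eps)+O(1)\) lines and \(O(\log^3(1/\eps))\) operations.
\end{thm}

\begin{proof}
(a) By \eqref{eq:wedge}, \(\Vlo_R=\Leb_4(\D(\Pi)\cap\W_R)\leq V\).

For the upper bound, fix \(\yy\) and put \(\beta=\beta^+(v^2/4)\). Consider the points \(\xx\) with \(u\leq v\) and \((\xx,\yy)\in\D(\Pi)\). If \(\beta<1\), then the record line with mark \(\beta\) has height at most \(v\), so it passes below \(\yy\). It cannot also pass below \(\xx\), and hence \(u\leq v(\beta-(1-\beta)s)\). This inequality is trivial if \(\beta=1\). The points \(\xx\) thus cover an area of at most
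\[
v\int_0^1(\beta-(1-\beta)s)_+\d s\quad\leq\quad\tfrac98v\beta^2\,,
\]
since the integral is \(\beta^2/(2(1-\beta))\) for \(\beta\leq\half\) and \((3\beta-1)/2\) otherwise. Integration over \(\yy\) with \(v\geq R\) gives \(\frac94M^+(R^2/4)\). Together with its mirror image, this accounts for all of \(\D(\Pi)\setminus\mathcal{B}_R\). So \(V\leq\Vup_R\).

To estimate the gap, take a pair in \(\mathcal{B}_R\) with \(v\geq Rt\). Every line with
\[
0<\sigma<R\,,\qquad0<b<\min\{u+\sigma s,\ v(1-\sigma/R)\}
\]
has height less than \(R\) and blocks the pair. This region is convex. Considering its base and its section at \(\sigma=R/2\), we see that its \(\nu\)-measure is at least \(\frac R8\min\{2u+Rs,v\}\). The mean volume of such pairs in \(\D(\Pi_R)\) is therefore at most
\[
\int_{\mathcal{B}_R\cap\{v\geq Rt\}}\left(e^{-Rv/8}+e^{-R(2u+Rs)/8}\right)\d\xx\d\yy\quad\leq\quad\frac{64}{R^2}+\frac{16}{R^2}\,.
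\]
Pairs with \(u\geq Rs\) obey the same bound. By \eqref{eq:meanM}, the terms in \(M^\pm\) add at most \(36R^{-2}\).

(b) Put \(r=p+q\) in \eqref{eq:void}, and integrate over \(\max\{p,q\}\geq R\). This gives
\[
\Expect{V-\Vlo_R}=\int_0^\infty\big(2(r-R)_+-(r-2R)_+\big)m(r)\d r\,,\qquad
m(r)=2\int_0^1\!\!\int_0^tst\exp\left(-\frac{r^2st}{4(s+t)}\right)\d s\d t\,.
\]
Substitute \(s=z/r^2\) and use \(t/(s+t)\geq\half\). We find that \(r^4m(r)\leq64\), and that \(r^4m(r)\to16\) by dominated convergence. The claim follows because \(\int_0^\infty(2(r-R)_+-(r-2R)_+)r^{-4}\d r=\frac7{24}R^{-2}\).

(c) The pairs with \(\half R^{-2}<s<R^{-2}\), \(0<p<R\), \(\half<t<1\) and \(3R<q<4R\) have total volume \(\kappa=\frac9{64}R^{-2}\). Define sets of lines
\[
\Xi_0=\{R<\sigma<2R,\ 0<b<1/(2R)\}\quad\subset\quad\Xi_1=\{-R<\sigma<4R,\ 0<b<5/R\}\,.
\]
Their \(\nu\)-measures are \(1/4\) and \(25/2\). Each line of \(\Xi_0\) blocks all of these pairs, and no line outside \(\Xi_1\) blocks any of them.

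Condition on \(\Pi\setminus\Xi_0\), which determines \(X\). With probability at least \(e^{-25/2}\) this process has no line in \(\Xi_1\). In that case \(V\) takes a fixed value if \(\Pi\cap\Xi_0\) is empty, and is smaller by at least \(\kappa\) otherwise. Hence \(\Expect{|V-X|}\geq e^{-25/2}(1-e^{-1/4})\kappa\).

For the last assertion, take \(R=14/\sqrt\eps\) and use \eqref{eq:count}.
\end{proof}

\section{Perfect simulation of the flow}\label{sec:perfect}
To remove the error altogether, we find a conditioning under which \(V\) is uniform on an interval of exactly computable length. A lattice with that spacing and a uniform random shift has exactly one point in the interval, and this point has the distribution of \(V\). To identify it, we need only approximate knowledge of where the interval lies.

The conditioning leaves one line free to move. Let \(\ell_\star\) be the line of \(\Pi\) of least height. Its time \(\tau_\star\) is Exponential of rate \(2\), and its mark \(\beta_\star\) is uniform. Let \(\Lambda\) be the set of all other record lines, and let \(\tau^\flat\) be the least of their times. With an independent standard Exponential variable \(E\), put
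\[
\zeta=\tau_\star+\frac{E}{1-\beta_\star}\,,\qquad\tau^\sharp=\min\{\zeta,\tau^\flat\}\,,\qquad\theta=\frac{\tau_\star}{\tau^\sharp}\,.
\]
Let \(\G\) be the \(\sigma\)-algebra generated by \(\Lambda\), \(\zeta\), \(\beta_\star\) and the sign of the slope of \(\ell_\star\). By symmetry we take this sign to be positive in the proofs of the next three lemmas.

\begin{lem}\label{lem:uniform}
Given \(\G\), the variable \(\theta\) is Uniform\((0,1)\).
\end{lem}

\begin{proof}
Given the marks, the first two record times of \(\Pi^+\) have density \(\beta_1e^{-\tau_1-\beta_1(\tau_2-\tau_1)}\) on \(0<\tau_1<\tau_2\), and are independent of the later increments. So given \(\Lambda\), \(\beta_\star\) and the sign, \(\tau_\star\) has density proportional to \(e^{-(1-\beta_\star)\tau}\) on \((0,\tau^\flat)\). The joint density of \((\tau_\star,\zeta)\) is then proportional to \(e^{-(1-\beta_\star)\zeta}\) on \(0<\tau_\star<\min\{\zeta,\tau^\flat\}\), which is constant in \(\tau_\star\).
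\end{proof}

For \(0<a\leq1\), let \(\ell^a\) be the line with the sign and mark of \(\ell_\star\) and with time \(a\tau^\sharp\). Thus \(\ell^a=\sqrt a\,\ell^1\). Define the \(\G\)-measurable function
\[
\phi(a)\quad=\quad\Leb_4\big(\D(\Lambda\cup\{\ell^a\})\big)\,.
\]
Lemma \ref{lem:records} shows that \(V=\phi(\theta)\). We write \(\phi'\) for the right derivative.

\begin{lem}\label{lem:concave}
Almost surely \(\phi\) is finite and concave, and for \(0<a<1\)
\[
\tfrac18\tau^\sharp(1-a)^3\quad\leq\quad\phi'(a)\quad\leq\quad\phi(a)/a\,.
\]
\end{lem}

\begin{proof}
Write \((u,v)=\rho\,(w,1-w)\), so that \(\d u\d v=\rho\d\rho\d w\). A line \(\ell\) blocks the pair exactly when \(\rho\) exceeds \(\rho_\ell=\max\{\ell(-s)/w,\ell(t)/(1-w)\}\), which is positive. Hence
\[
\phi(a)\quad=\quad\half\int_{(0,1)^3}\min\Big\{a\rho_{\ell^1}^2\,,\ \inf_{\ell\in\Lambda}\rho_\ell^2\Big\}\d w\d s\d t\,.
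\]
It follows that \(\phi(a)\leq\max\{1,a/\theta\}V<\infty\), and that \(\phi\) is non-negative and concave. This gives the upper bound.

For the lower bound, put \(H=2\sqrt{\tau^\sharp}\), \(z=\sqrt a\) and \(\lambda(x)=\beta_\star+(1-\beta_\star)x\). The contribution to \(\phi(a)\) from outside \(\W_H\) is non-decreasing in \(a\). By \eqref{eq:wedge}, the contribution from \(\W_H\) is
\[
H^2\left(\tfrac14-A_-(z)A_+(z)\right)\,,\qquad\text{where}\quad A_\pm(z)=\int_0^1\big(x-z\max\{\lambda(\pm x),0\}\big)_+\d x\,.
\]
Both \(A_\pm\) are non-increasing. Since \(x\leq\lambda(x)\leq1\) on \([-1,1]\), we have \(A_-(z)\geq\half(1-z)^2\) and \(-A_+'(z)\geq\int_z^1x\d x=\half(1-z^2)\). Therefore
\[
\phi'(a)\quad\geq\quad\frac{H^2}{2z}\,\frac{(1-z)^3(1+z)}4\quad\geq\quad\tau^\sharp(1-z)^3\quad\geq\quad\tfrac18\tau^\sharp(1-a)^3\,.\qedhere
\]
\end{proof}

Say that a level \(R\) is \emph{adequate} for \(a_0\in(0,1)\) if \(\Lambda\) contains a line of each sign with height at most \(R/3\) and intercept at most \(\half\ell^{a_0}(0)\). All higher levels are then adequate too.

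\begin{lem}\label{lem:local}
If \(R\) is adequate for \(a_0\), then for \(a,a'\in[a_0,1)\) both \(\phi(a')-\phi(a)\) and \(\phi'(a)\) can be computed exactly in \(O((L_R+1)^3)\) operations.
\end{lem}

\begin{proof}
Write \(\ell^a(x)=b+\sigma x\). Let the two lines given by adequacy be \(\ell_+(x)=b_++\sigma_+x\) and \(\ell_-(x)=b_--\sigma_-x\). Then \(b_\pm\leq b/2\). Their heights are at least that of \(\ell^a\), so \(\sigma<\sigma_+\), and \(\sigma,\sigma_\pm<R/3\).

We claim that every pair in \(\D(\Lambda)\) blocked by \(\ell^a\) lies in \(\W_R\). Such a pair has \(u>b-\sigma s\) and \(v>b\). First, \(\ell_+(-s)<\ell^a(-s)<u\). Since \(\ell_+\) does not block the pair,
\[
v\leq b_++\sigma_+t<\half v+\sigma_+t\,,\qquad\text{so}\quad v<2\sigma_+t<Rt\,.
\]
Secondly, \(\ell_-(t)<b<v\). Since \(\ell_-\) does not block the pair,
\[
u\leq b_-+\sigma_-s<\half(u+\sigma s)+\sigma_-s\,,\qquad\text{so}\quad u<(\sigma+2\sigma_-)s<Rs\,.
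\]
This proves the claim.

Apply Lemma \ref{lem:polygons} to \(\Lambda\cap\Pi_R\) and \(\W_R\). By the claim and \eqref{eq:wedge}, for \(a_0\leq a\leq1\) we have
\[
\phi(a)\quad=\quad\text{constant}-\sum_P\Leb_2\big(P\cap\{y>\ell^a(x)\}\big)\Leb_2\big(P^*\cap\{y>\ell^a(x)\}\big)\,.
\]
Each factor is the area of a convex polygon. Almost surely the marks are distinct, so no side of \(P\) or \(P^*\) lies along any \(\ell^a\). The derivative of a factor is therefore \(-\frac1{2a}\int_I\ell^a(x)\d x\), where \(I\) is the projection on the \(x\)-axis of the chord cut by \(\ell^a\). Each factor and its derivative take \(O(L_R+1)\) operations.
\end{proof}

Partition \((0,1)\) into half-open intervals at the points \(2^{-j}\) and \(1-2^{-j}\), for \(j\geq1\). Let \(J_0\) be the interval containing \(\theta\), and let \(J_{k+1}\) be the half of \(J_k\) containing \(\theta\). Write \(J_k=[a_k,a_k')\). In the following algorithm, records are generated by \eqref{eq:dynamics} as they are needed, and are never redrawn.

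\medskip
\noindent\textbf{Algorithm.}
\begin{enumerate}
\item Generate two records of each sign and the variable \(E\). Find \(\ell_\star\), \(\tau^\sharp\), \(\theta\) and \(J_0\). Draw independent Uniform\((0,1)\) variables \(\xi\) and \(\xi'\).
\item Start with \(R=2\), and double \(R\) until it is adequate for \(a_0\).
\item Using Lemma \ref{lem:local}, compute
\[
K=\min\{k\geq0:\xi\,\phi'(a_k)\leq\phi'(\theta)\}\,,\qquad W=\phi(a_K')-\phi(a_K)\,,\qquad D=\phi(\theta)-\phi(a_K)\,.
\]
\item Double \(R\) as often as necessary until
\begin{equation}\label{eq:test}
\left\lceil\frac{\Vlo_R-D}{W}-\xi'\right\rceil\quad=\quad\left\lceil\frac{\Vup_R-D}{W}-\xi'\right\rceil\,.
\end{equation}
Return \(V^*=W\,(i+\xi')\), where \(i\) is the common value.
\end{enumerate}

\begin{thm}\label{thm:perfect}
The algorithm stops almost surely, and \(V^*\) has exactly the distribution of \(V=2F\). The average of two independent outputs therefore has exactly the distribution of the limiting central flow \(T\). Moreover there are constants \(c,C>0\) such that, for all \(n\geq1\),
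\[
\Prob{\text{more than \(n\) random draws are used}}\leq Ce^{-cn}\,,\qquad
\Prob{\text{more than \(n\) operations are used}}\leq Ce^{-cn^{1/4}}\,.
\]
\end{thm}

\begin{proof}
\emph{Step 3 terminates.} By Lemma \ref{lem:concave}, the events \(\{\xi\phi'(a_k)\leq\phi'(\theta)\}\) increase with \(k\). So
\begin{equation}\label{eq:K}
\Prob{K\leq k\mid\G,\theta}\quad=\quad\phi'(\theta)/\phi'(a_k)\,.
\end{equation}
In particular \(\Prob{K>k\mid\G,\theta}\leq\log(\phi'(a_k)/\phi'(a_k'))\). Given \(\G\) and \(J_0\), the \(2^k\) possible intervals \(J_k\) are equally likely, and the logarithms telescope:
\[
\Prob{K>k\mid\G,J_0}\quad\leq\quad2^{-k}\log\big(\phi'(a_0)/\phi'(a_0')\big)\,.
\]
Let \(\delta\) be the length of \(J_0\), so that \(\Prob{\delta=2^{-j}}=2^{1-j}\) for \(j\geq2\). Both \(a_0\) and \(1-a_0'\) are at least \(\delta\). Lemma \ref{lem:concave} thus gives \(\phi'(a_0)\leq V/\delta\) and \(\phi'(a_0')\geq\tau_\star\delta^3/8\). Now \(\Expect{\log V}\leq\log2\), \(\Expect{\log(1/\delta)}=3\log2\) and \(\Expect{\log(1/\tau_\star)}=\gamma+\log2\), where \(\gamma\) is Euler's constant. We conclude that
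\begin{equation}\label{eq:KW}
\Prob{K>k}\leq(17\log2+\gamma)2^{-k}\leq13\times2^{-k}\,,\qquad W\geq2^{-K-3}\tau_\star\delta^4\,.
\end{equation}

\emph{The output has the right distribution.} By \eqref{eq:K},
\[
\Prob{K=k\mid\G,\theta}\quad=\quad\phi'(\theta)\left(\frac1{\phi'(a_k)}-\frac1{\phi'(a_{k-1})}\right)\,,
\]
where the last fraction is read as zero for \(k=0\). The bracket is constant as \(\theta\) ranges over any one possible interval \(J_k\). By Lemma \ref{lem:uniform} and Bayes' formula, given \((\G,K,J_K)\) the variable \(\theta\) has density proportional to \(\phi'\) on \(J_K\). Under this conditioning, \(V=\phi(\theta)\) is therefore uniform on \([A,A+W)\), where \(A=\phi(a_K)=V-D\).

Under the same conditioning, \(A\) and \(W\) are fixed and \(\xi'\) is uniform. So the unique point
\[
W\left(\lceil A/W-\xi'\rceil+\xi'\right)
\]
of the lattice \(W(\mathbb{Z}+\xi')\) in \([A,A+W)\) is also uniform on that interval. This point has the distribution of \(V\), and its definition does not involve \(R\). Since \(\Vlo_R-D\leq A\leq\Vup_R-D\), it is the value returned whenever \eqref{eq:test} holds.

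\emph{Steps 2 and 4 terminate.} Below, \(c\) and \(C\) denote positive constants which may change from line to line. Each of \(X=2^{-K},\tau_\star,\beta_\star,\delta\) satisfies \(\Prob{X<\eps}\leq C\eps^c\), and this property is preserved by products and positive powers. So it holds for \(W\), by \eqref{eq:KW}. It also holds for \(\ell^{a_0}(0)\), since \(a_0\geq\theta/2\) implies \(\ell^{a_0}(0)\geq\beta_\star\sqrt{2\tau_\star}\).

Fix a deterministic level \(R=2^j\geq4\). Suppose that \(\ell^{a_0}(0)\geq2R^{-1/2}\), and that each of \(\Pi^\pm\) has a line with \(b\leq R^{-1/2}\) and \(h\leq R/3\). Since \(b=h\beta\), each then has a record line obeying the same bounds. Neither record line is \(\ell_\star\), because \(\ell_\star(0)\geq\ell^{a_0}(0)\). So \(R\) is adequate. Hence
\[
\Prob{R\text{ is not adequate}}\quad\leq\quad\Prob{\ell^{a_0}(0)<2R^{-1/2}}+2\exp\left(-\half R^{-1/2}\left(\tfrac R3-R^{-1/2}\right)\right)\quad\leq\quad CR^{-c}\,.
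\]
Next, \(\xi'\) is independent of the other variables in \eqref{eq:test}. Given those variables, \eqref{eq:test} fails with probability \(\min\{1,(\Vup_R-\Vlo_R)/W\}\). Theorem \ref{thm:enclosure}(a) gives
\[
\Prob{\eqref{eq:test}\text{ fails at level }R}\quad\leq\quad\Prob{W<1/R}+R\,\Expect{\Vup_R-\Vlo_R}\quad\leq\quad CR^{-c}\,.
\]
The algorithm never goes beyond an adequate level at which \eqref{eq:test} holds. So if \(2^Y\) is the final level, then \(\Prob{Y>j}\leq C2^{-cj}\).

\emph{Cost.} Let \(L=L_{2^Y}\). Taking \(j=\lfloor n/8\rfloor\) and using \eqref{eq:count}, for \(n\geq16\) we obtain
\[
\Prob{L>n}\quad\leq\quad\Prob{Y>j}+2^{-n}(1+4^{j-1})^2\quad\leq\quad Ce^{-cn}\,.
\]
The algorithm generates at most \(L+4\) lines, and so makes \(O(L+1)\) random draws. It makes \(O(K+Y)\) evaluations of volumes or derivatives, each costing \(O((L+1)^3)\) operations. The total is \(O((K+Y+L)^4)\), and each of \(K\), \(Y\), \(L\) has a geometric tail.
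\end{proof}

\section{Conclusion}\label{sec:conclusion}
The limiting flow at the centre of the Poissonian city is determined by the record lines of the improper line process, though not by its seminal curves alone. The record lines give almost sure bounds at polylogarithmic cost, and moving one of them turns these bounds into an exact sampler. This answers the perfect simulation question of \cite{K14}. The proof of Theorem \ref{thm:perfect} also shows that \(T\) has a density, since \(V\) is conditionally uniform.

We have not optimized the constants in the running time. The exponent \(1/4\) in Theorem \ref{thm:perfect} comes from repeated direct evaluation of \eqref{eq:polygons}, and we do not know whether the number of operations, like the number of lines, can be given a geometric tail. It also remains open whether the distribution of \(T\), or even its variance, has a closed form.

\end{document}
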